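\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\G}{\mathscr G}
\newcommand{\h}{\mathscr H}
\newcommand{\K}{\mathscr K}
\newcommand{\T}{\mathscr T}
\newcommand{\Mul}{\mathscr M}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}

\title[Strict sums of projections]{Strict sums of projections over simple $C^*$-algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a $\sigma$-unital, simple, non-elementary $C^*$-algebra of real rank zero whose quasitraces are traces. We determine which positive elements of $\Mul(\A)\setminus\A$ are strictly convergent sums of projections of $\A$. This extends a theorem of Kaftal, Ng and Zhang on purely infinite algebras. We do not assume stability, cancellation or strict comparison, and the trace simplex is arbitrary.

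The proof rests on a characterization of the self-adjoint multipliers that have zero diagonal with respect to some strictly convergent decomposition of the identity. A dilation with a kernel of prescribed trace reduces the problem to that characterization.
\end{abstract}

\maketitle

\section{\bf Introduction and the main result}

Fillmore \cite{Fi} showed that a positive matrix is a sum of projections exactly when its trace is an integer no smaller than its rank. In infinite dimensions, Dykema et al.\ \cite{Dy} proved that a positive operator of essential norm greater than one is a strongly convergent sum of projections. Kaftal, Ng and Zhang \cite{KNZ1} characterized such sums in factors of types I and III, and among the diagonalizable operators in type II. Cao, Fang and Yao \cite{CFY} completed the type II case. In semifinite factors the answer compares the trace of the part of the operator above $1$ with that of the part below $1$.

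In a multiplier algebra $\Mul(\A)$ one asks instead for a \emph{strict sum of projections}, that is, a strictly convergent series of projections of $\A$. For $\A$ $\sigma$-unital, simple and purely infinite, \cite[Theorem 1.1]{KNZ2} says that a positive $A\in\Mul(\A)\setminus\A$ other than a projection is such a sum if and only if $\|A\|>1$ and $\|A\|_{ess}\ge1$. Subsequent papers treat finite sums in the purely infinite case \cite{KNZ3,KNZ4}, and finite positive combinations over certain finite algebras with strict comparison \cite{KNZ5}. We know of no earlier characterization of strict sums over a non-elementary stably finite simple algebra. Here we treat finite and infinite algebras together.

\emph{Throughout, $\A$ is a $\sigma$-unital, non-unital, simple, non-elementary $C^*$-algebra of real rank zero, and every $2$-quasitrace on a unital corner of $\A$ is a trace.} The last condition is vacuous for purely infinite algebras and holds for all exact ones \cite{Ha}.

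Let $\T$ be the simplex, possibly empty, of densely defined lower semicontinuous traces normalized at a fixed nonzero projection of $\A$. Each $\tau\in\T$ is extended normally to the bidual, where spectral projections are taken. The \emph{excess} and the \emph{defect} of $A\in\Mul(\A)^+$ are the functions $\T\to[0,\infty]$ given by
\[
E(\tau)=\tau\big((A-1)_+\big),\qquad D(\tau)=\tau\big((1-A)\chi_{(0,1)}(A)\big).
\]
We write $\sigma_{ess}$ and $\|\cdot\|_{ess}$ for the spectrum and norm in $\Mul(\A)/\A$.

\begin{thm}\label{T:main}
Let $A\in\Mul(\A)\setminus\A$ be positive and not a projection. Then $A$ is a strict sum of projections if and only if $\|A\|>1$, $\|A\|_{ess}\ge1$, and at least one of the following holds.
\begin{enumerate}
\item[(i)] There is $\kappa:\T\to[0,\infty]$ with $E=D+\kappa$ such that, for every $\delta>0$, the function
\[
N_\delta(\tau)=\kappa(\tau)+\tau\big(\chi_{(0,\delta)}(A)\big)
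\]
is affine, lower semicontinuous and strictly positive.
\item[(ii)] $E=D$, $0$ is not an accumulation point of $\sigma(A)$, and $\sigma_{ess}(A)$ meets $(0,1]$.
\end{enumerate}
\end{thm}

The excluded elements behave as in \cite{KNZ2}. Every multiplier projection is a strict sum of projections, and an element of $\A$ is one exactly when it is a finite sum \cite[Proposition 3.1]{KNZ2}.

If $\T=\emptyset$, then (i) is vacuous and we recover the theorem of \cite{KNZ2}. If $E$ is finite, the only candidate for $\kappa$ is $E-D$. For finite-dimensional $\T$ the criterion becomes a pointwise comparison of $E$ and $D$ (Corollary \ref{C:finite}). The theorem also covers the stabilizations of the two nuclear algebras of An, Gong and Liu \cite{AGL}. One of them fails strict comparison, and the other contains both an infinite projection and a nonzero finite one.

The main step is an analogue for multipliers of the self-adjoint case of Fan's theorem on zero diagonals \cite{Fa}. Call a self-adjoint $T$ \emph{indefinite} if its positive and negative parts $T_\pm$ are both nonzero.

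\begin{thm}\label{T:zero}
Let $T\in\Mul(\A)$ be self-adjoint and nonzero. There are orthogonal projections $p_n\in\A$ with $\sum p_n=1$ strictly and $p_nTp_n=0$ for all $n$ if and only if
\begin{enumerate}
\item[(a)] $T$ is indefinite;
\item[(b)] $\tau(T_+)=\tau(T_-)$ for all $\tau\in\T$;
\item[(c)] $\min\sigma_{ess}(T)\le0\le\max\sigma_{ess}(T)$.
\end{enumerate}
\end{thm}

Section 2 derives a substitute for strict comparison from the refinement property. Section 3 produces approximate zero diagonals in unital corners and shows how to make them exact. Section 4 proves Theorem \ref{T:zero}. Section 5 realizes $\kappa$ as the trace of the kernel of a dilation of $A$ and deduces Theorem \ref{T:main}.

\section{\bf Comparison up to small remainders}

We identify $\A$ with the first corner of $\A_s=\A\otimes\K$ and write $\wh x(\tau)=\tau(x)$. If $x$ is a self-adjoint element of a unital corner of $\A_s$, then $\wh x$ lies in the space $\Aff\T$ of continuous affine functions. If $x\ne0$ is an open projection, or a positive multiplier of a hereditary subalgebra, then $\wh x$ is affine, lower semicontinuous (lsc) and strictly positive. Inequalities between functions are pointwise and approximations are uniform. Both are vacuous if $\T=\emptyset$. A \emph{partition} of a projection is a finite orthogonal family of projections, called blocks, with that sum.

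We use the following known facts.
\begin{enumerate}
\item[(F1)] Hereditary subalgebras of $\A_s$ have real rank zero, and the $\sigma$-unital ones have increasing approximate units of projections \cite{BP}. The monoid $V(\A)$ of classes $[p]$ of projections has the refinement property \cite{AP}.
\item[(F2)] For each $n$, every projection is an orthogonal sum $p_1+\dots+p_{2^n}+r$ with the $p_i$ equivalent and $r\precsim p_1$ \cite{Zh}. By simplicity, finitely many nonzero projections have equivalent nonzero subprojections.
\item[(F3)] $\Aff\T$ has the Riesz interpolation and decomposition properties. An lsc affine function $\T\to(0,\infty]$ is the supremum of an increasing net of strictly positive elements of $\Aff\T$ lying strictly below it \cite{Al}.
\item[(F4)] If $p\neq0$ is a projection, $h\in\Aff\T$ and $|h|<\lambda\wh p$, then $h=\wh x$ for a self-adjoint $x\in p\A_sp$ with $\|x\|<\lambda$ \cite{CP}.
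\end{enumerate}
Every state on $V(\A)$ comes from a quasitrace \cite{BR}, hence from a trace. So \cite[Proposition 2.1]{OPR} gives, for projections $p$ and $q\ne0$ in $\A_s$,
\begin{equation}\label{e:H}
\wh p<\wh q\quad\Longrightarrow\quad m[p]\le m[q]\ \text{ for some } m\ge1 .
\end{equation}
This is our only use of the assumption on quasitraces. The standing assumptions pass to non-unital corners $Q\A_sQ$ with $Q\in\Mul(\A_s)$, and the traces of such a corner are the restrictions of those of $\A_s$.

We recall three rules valid in any refinement monoid with its algebraic preorder. They go back to Wehrung \cite[\S1]{We}.

(R1) \emph{If $nx=a_1+\dots+a_r$, then $x=\sum_\alpha x_\alpha$ and $a_i=\sum_\alpha\alpha_ix_\alpha$, where $\alpha$ runs over the $r$-tuples of nonnegative integers with sum $n$.} Indeed, refinement splits each of the $n$ copies of $x$ into $r$ parts, and we take a common refinement of these splittings. Assigning each $\alpha$ to one of its largest coordinates, we get
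\begin{equation}\label{e:split}
rKx\le a_1+\dots+a_r\quad\Longrightarrow\quad x=x_1+\dots+x_r\ \text{ with } Kx_i\le a_i .
\end{equation}

(R2) \emph{If $x\le my$, there is $z\le x,y$ with $x\le mz$.} By (R1), $y=\sum_{i=0}^my_i$ and $x=\sum iy_i$. Take $z=\sum_{i\ge1}y_i$.

(R3) \emph{If $a+c\le b+c$ and $k\ge0$, there is $d\le a$ with $kd\le c$ and $a\le b+d$.} For $k=0$ take $d=a$. In general, refinement gives $a=b_1+a_1$ and $c=b_2+c_1$ with $b_1+b_2\le b$ and $a_1+c_1\le c=b_2+c_1$. Apply the case $k-1$ to $a_1,b_2,c_1$. The resulting $d$ has $kd\le a_1+c_1\le c$.

\begin{lem}\label{L:monoid}
In a refinement monoid, let $mx\le my$ with $m\ge1$. For every $k\ge1$ we can write $x=z+v$ with $z\le y$ and $kv\le2mz$.
\end{lem}

\begin{proof}
Start with $x_0=x$, $y_0=y$, and suppose $mx_j\le my_j$. By (R2) write $x_j=z_j+x'$ and $y_j=z_j+y_{j+1}$ with $x_j\le mz_j$. By (R3), $mx'\le my_{j+1}+d$ with $kd\le mz_j$. By (R1), $x'=x_{j+1}+d_j$ with $mx_{j+1}\le my_{j+1}$ and $d_j\le d$.

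After $k$ steps put $z=\sum_{j<k}z_j$ and $v=x_k+\sum_{j<k}d_j$. Then $kx_k\le\sum_{j<k}x_j\le mz$ and $k\sum_{j<k} d_j\le mz$.
\end{proof}

\begin{lem}\label{L:trace}
Let $f,f_1,\dots,f_n\in\A_s$ be projections and let $h,h_1,\dots,h_n\in\Aff\T$ be nonnegative.
\begin{enumerate}
\item[(i)] If $\sum h_i\le\wh f$, there are orthogonal projections $q_i\le f$ with $\wh q_i$ arbitrarily close to $h_i$.
\item[(ii)] If $h\le\wh f_i$ for all $i$, there are equivalent projections $q_i\le f_i$ with $\wh q_i$ arbitrarily close to $h$.
\item[(iii)] If $y\in(f\A_sf)^+$ and $h\le\wh y$, there is a projection $q\le f$ with $\wh{qyq}$ arbitrarily close to $h$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\T\ne\emptyset$ and the given projections are nonzero. Let $\theta>0$ be small.

(i) If $n=1$, (F4) and real rank zero approximate $h_1$ by $\sum\lambda_j\wh e_j$, where $(e_j)$ is a partition of $f$ and $0\le\lambda_j\le1$. By (F2), $e_j$ has a subprojection of trace close to $\lambda_j\wh e_j$. For general $n$, replace $h_i$ by $(1-\theta)h_i$ and choose the $q_i$ one at a time.

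(ii) Choose $q_1\le f_1$ with trace so close to $(1-\theta)h$ that $\wh q_1<\wh f_i$ for all $i$. By \eqref{e:H} and Lemma \ref{L:monoid}, removing a subprojection of arbitrarily small trace makes $q_1\precsim f_2$. Repeat for $f_3,\dots,f_n$.

(iii) Choose a partition $(e_j)$ of $f$ and $\lambda_j>0$ with $y\le\sum\lambda_je_j\le y+\theta f$. Write $h=\sum\lambda_jh'_j$ with $0\le h'_j\le\wh e_j$, and apply (i) in each $e_j$.
\end{proof}

The constant $2m$ in Lemma \ref{L:monoid} does not depend on $k$. This allows us to dilute a projection of small trace even when it is not subequivalent to the available space.

\begin{lem}\label{L:dilute}
For every nonzero projection $z\in\A$ and $\eps>0$ there is $\gamma>0$ with the following property. If $v\in\A$ is a projection orthogonal to $z$ and $\wh v<\gamma$, then $v+z$ has a partition whose blocks $q$ satisfy $\|vq\|<\eps$.
\end{lem}

\begin{proof}
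\emph{Step 1.} If $K[v]\le[z]$, then $v+z$ has a partition into at most $K+2$ blocks with $\|vq\|\le(K+1)^{-1/2}$. To see this, take the Fourier basis in the matrix algebra formed by $v$ and $K$ orthogonal copies of it under $z$. What is left of $z$ is the last block.

\emph{Step 2.} For each $C\ge1$ there is $L$ such that the required partition exists whenever $L[v]\le C[z]$. Choose $K$ with $C(K+1)^{-1/2}<\eps$, and let $L=CK(K+2)^C$. By \eqref{e:split}, $v=v_1+\dots+v_C$ with $K(K+2)^C[v_j]\le[z]$.

Suppose that $z+v_1+\dots+v_{j-1}$ has been partitioned into at most $(K+2)^{j-1}$ blocks $q_i$, with $\|v_lq_i\|\le(K+1)^{-1/2}$ for $l<j$. By \eqref{e:split}, $v_j=\sum_iv_{ji}$ with $K[v_{ji}]\le[q_i]$. Apply Step 1 to each $v_{ji}+q_i$. A new block $q\le v_{ji}+q_i$ satisfies $\|v_lq\|\le\|v_lq_i\|$ for $l<j$, and $v_jq=v_{ji}q$. So the induction continues, and finally $\|vq\|\le C(K+1)^{-1/2}$.

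\emph{Step 3.} Now take $K$ with $(K+1)^{-1/2}<\eps$. Write $z=z_1+z_2$ with $z_2\ne0$ and $K[z_2]\le[z_1]$, and choose $0<\gamma\le\wh z_2$. If $\wh v<\gamma$, then $m[v]\le m[z_2]$ for some $m$. Take $L$ from Step 2 for $C=2m$. Lemma \ref{L:monoid} gives $v=v'+v''$ with $[v']\le[z_2]$ and $L[v'']\le2m[z_2]$. Apply Step 1 to $v'+z_1$ and Step 2 to $v''+z_2$.
\end{proof}

\section{\bf Zero diagonals in unital corners}

\begin{prop}\label{P:approx}
Let $p\in\A$ be a projection and let $S\in p\A p$ be indefinite with $\wh S=0$. For every $\eps>0$, $p$ has a partition whose blocks satisfy $\|qSq\|\le2\eps$.
\end{prop}

\begin{proof}
Assume $\|S\|\le1$. For small $\rho>0$, choose partial isometries $u_\pm$ with a common initial projection $s\ne0$ and with range projections in the hereditary subalgebras generated by $(\pm S-\rho)_+$. Put
\[
y=u_+(u_+^*Su_+)^{-1/2}+u_-(-u_-^*Su_-)^{-1/2},\qquad z=y(y^*y)^{-1}y^*,
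\]
with inverses taken in $s\A s$. Then $z\le p$ is a nonzero projection and $zSz=0$. Let $\gamma$ be given by Lemma \ref{L:dilute}. A block $q\le v+z$ with $\|vq\|<\eps$ has $\|qSq\|\le2\eps$. So it suffices to partition $p-z$ into blocks of the required kind and a remainder $v$ with $\wh v<\gamma$. If $\T=\emptyset$, take $v=p-z$.

Otherwise fix $0<\eta<\eps\gamma/4$. The compression of $S$ to $p-z$ has trace zero. Approximate it within $\eps$ by
\[
S_0=\sum_i\lambda_ie_i-\sum_j\mu_jf_j\qquad\text{with }|\wh S_0|<\eta,
\]
where the $e_i,f_j$ partition $p-z$ and the $\lambda_i,\mu_j$ are positive rationals with common denominator $n$. Put $a=\sum\lambda_i\wh e_i$ and $b=\sum\mu_j\wh f_j$. Interpolation gives $h\in\Aff\T$ with $0,a-\eta,b-\eta\le h\le a,b$. Riesz decomposition then gives
\[
h=\sum_{i,j}h_{ij},\qquad h_{ij}\ge0,\qquad \sum_jh_{ij}\le\lambda_i\wh e_i,\qquad\sum_ih_{ij}\le\mu_j\wh f_j .
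\]
By Lemma \ref{L:trace}(i), choose for each $(i,j)$ a family of $n\mu_j$ subprojections of $e_i$ and $n\lambda_i$ subprojections of $f_j$, each of trace close to $h_{ij}/(n\lambda_i\mu_j)$, with all the chosen projections mutually orthogonal. By interpolation and Lemma \ref{L:trace}(ii), we can shrink them slightly in trace so that the members of each family are equivalent.

On each family, $S_0$ is a scalar diagonal matrix of trace zero. The Fourier basis gives blocks with $qS_0q=0$. If the approximations are good enough, the unused parts $e_i'\le e_i$ and $f_j'\le f_j$ satisfy
\[
\sum\lambda_i\wh{e_i'}+\sum\mu_j\wh{f_j'}<4\eta .
\]
Those with coefficient below $\eps$ can serve as blocks. The sum $v$ of the others has $\wh v<4\eta/\eps<\gamma$.
\end{proof}

Let $T\in\Mul(\A)$ be self-adjoint. A projection of $\A$ is \emph{$T$-null} if it has a partition with $qTq=0$ for every block. For $\delta>0$, a \emph{$\delta$-pair over $s$} consists of partial isometries $u_\pm\in\A$ with orthogonal ranges and $u_\pm^*u_\pm=s\neq0$. Its \emph{support} is $g=u_+u_+^*+u_-u_-^*$, and its \emph{error} is the norm of
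\[
\Delta=gTg-\delta(u_+u_+^*-u_-u_-^*).
\]
If the error is less than $\delta$, then $gTg$ is indefinite.

\begin{lem}\label{L:solve}
Let $g$ support a $\delta$-pair over $s$ with error at most $\delta/4$. Let $f\precsim s$ be a projection, let $b=b^*\in f\A f$ with $\|b\|\le\delta/8$, and let $x\in g\A f$ with $\|x\|\le\delta/16$. Then there is $w\in g\A f$ with
\[
w^*w=f,\qquad w^*Tw+w^*x+x^*w=b .
\]
\end{lem}

\begin{proof}
Cutting down the pair, we may assume $s=f$. For self-adjoint $d\in f\A f$ with $\|d\|\le1/2$, put
\[
w=w(d)=u_+\Big(\frac{f+d}2\Big)^{1/2}+u_-\Big(\frac{f-d}2\Big)^{1/2}.
\]
Then $w^*w=f$ and $w^*Tw=\delta d+w^*\Delta w$. The binomial series shows that $d\mapsto w(d)$ is $1$-Lipschitz. Hence
\[
d\longmapsto\delta^{-1}\big(b-w^*\Delta w-w^*x-x^*w\big)
\]
maps this ball into itself and has Lipschitz constant at most $5/8$. Its fixed point gives the solution.
\end{proof}

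\begin{lem}\label{L:correct}
Given $N\ge1$ and $\delta,\eps>0$, there is $\eta>0$ with the following property. Let $\|T\|\le1$, and let $g$ support a $\delta$-pair over $s$ with error at most $\delta/8$. Let $f\in\A$ be a projection orthogonal to $g$, with $[f]\le N[s]$ and $\|gTf\|\le\eta$. Suppose that $f$ has a partition whose blocks satisfy $\|qTq\|\le\eta$.

Then there is a unitary $U\in1+(f+g)\A(f+g)$ with $\|U-1\|<\eps$ such that $UfU^*$ is $T$-null and the compression of $T$ to $UgU^*$ is indefinite.
\end{lem}

\begin{proof}
Choose $0<t_1<\dots<t_N<\pi/4$, starting from $t_N$, and then $\eta$, so that
\[
2Nt_N<\min(\eps,\delta/8),\qquad \Big(\eta+2\sum_{j<k}t_j\Big)\cot^2t_k\le\frac\delta{16}\quad(1\le k\le N).
\]
After refining the partition, we can write $f=f_1+\dots+f_N$, where each $f_k\precsim s$ is a sum of blocks.

Put $T_1=T$, and suppose $T_k$ is a unitary conjugate of $T$ with $\|T_k-T\|\le2\sum_{j<k}t_j$. The pair has error at most $\delta/4$ for $T_k$. Let $b_k=\sum_{q\le f_k}qT_kq$, the sum being over blocks. Apply Lemma \ref{L:solve} to $T_k$ and $f_k$ with
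\[
b=-(\cot^2t_k)\,b_k,\qquad x=(\cot t_k)\,gT_kf_k .
\]
With the resulting $w$, set $U_k=\exp(t_k(w-w^*))$ and $T_{k+1}=U_k^*T_kU_k$. Then $\|U_k-1\|\le t_k$ and $U_kf_k=(\cos t_k)f_k+(\sin t_k)w$. Therefore
\[
f_kT_{k+1}f_k=\cos^2t_k\,(f_kT_kf_k-b_k),
\]
whose compression to each block is zero. Since $U_kf_j=f_j$ for $j\neq k$, the later steps preserve this.

Take $U=U_1\cdots U_N$. The pair $(Uu_+,Uu_-)$ has error at most $\delta/4$ for $T$, which gives the last assertion.
\end{proof}

\section{\bf Zero diagonals of self-adjoint multipliers}

In this section $T\in\Mul(\A)$ is self-adjoint.

\begin{lem}\label{L:balance}
Suppose $\wh{T_+}=\wh{T_-}$. Let $p\in\A$ be a projection and put $S=(1-p)T(1-p)$.
\begin{enumerate}
\item[(i)] $\wh{pTp}+\wh{S_+}=\wh{S_-}$.
\item[(ii)] For every $\eta>0$ there is a projection $F\ge p$ in $\A$ with $|\wh{FTF}|<2\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
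(i) Fix $\tau$. We have $\tau(T_\pm)=\sup_q\tau(\pm qTq)$, where $q$ runs over the projections of $\A$, and likewise for $S$. Also $|\tau(q(T-S)q)|\le2\|T\|\tau(p)$. So the four numbers $\tau(T_\pm),\tau(S_\pm)$ are all infinite or all finite. In the latter case the identity follows by linearity.

(ii) Along an increasing approximate unit of projections $f$ of $\overline{S_\pm\A S_\pm}$, the functions $\wh{fS_\pm f}$ increase to $\wh{S_\pm}$. By (i) and compactness of $\T$, we can choose $f_+$ and then $f_-$ in these approximate units so that
\[
-\eta<h:=\wh{pTp}+\wh{f_+S_+f_+}<\wh{f_-S_-f_-}+\eta .
\]
Interpolation gives $h'\in\Aff\T$ within $\eta$ of $h$, with $0\le h'\le\wh{f_-S_-f_-}$. Lemma \ref{L:trace}(iii) gives $q\le f_-$ with $|\wh{qS_-q}-h'|<\eta$. Take $F=p+f_++q$.
\end{proof}

\begin{lem}\label{L:model}
Let $H=H_0\oplus H_1$ be self-adjoint on a finite-dimensional Hilbert space $\h=\h_0\oplus\h_1$, with $\sigma(H_0)\subset\sigma(T)$ and $\sigma(H_1)\subset\sigma_{ess}(T)$. Let $e\in\A$ be a projection and $\theta>0$. There are a nonzero projection $s\in\A$ and a linear map $W:\h\to\A s$ such that
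\[
W(\xi)^*W(\zeta)=\langle\zeta,\xi\rangle s,\qquad\|TW(\xi)-W(H\xi)\|\le\theta\|\xi\|\qquad(\xi,\zeta\in\h),
\]
and $\|eW(\xi)\|\le\theta\|\xi\|$ for $\xi\in\h_1$.
\end{lem}

\begin{proof}
Using disjointly supported bump functions of $T$, choose orthogonal nonzero projections $z\in\A$, one for each $\lambda\in\sigma(H_0)$, with $\|(T-\lambda)z\|$ small.

Next treat the points $\lambda\in\sigma(H_1)$ in turn. Take a projection $e'\in\A$ that is nearly a unit for $e$ and for the projections already chosen. Take a narrow bump function $0\le\phi\le1$ with $\phi(\lambda)=1$. Then $(1-e')\phi(T)(1-e')$ has norm one. So for every $\rho>0$ there is a nonzero projection $z\le1-e'$ in $\A$ with $z\phi(T)z\ge(1-\rho)z$. Since $\|(1-\phi(T))z\|\le\sqrt\rho$, again $\|(T-\lambda)z\|$ is small.

By (F2) there is $s\ne0$ such that each chosen $z$ contains $\dim\h$ orthogonal copies of $s$. Send orthonormal eigenbases of $H_0$ and $H_1$ to partial isometries from $s$ onto distinct corresponding copies. Their Gram matrix is as close to $1\otimes s$ as we wish, and orthonormalizing them gives $W$.
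\end{proof}

The next lemma produces strict convergence. Its proof uses two corrections. One pair makes a large projection $T$-null. A second pair, nearly orthogonal to $e$, then disposes of the first.

\begin{lem}\label{L:key}
Let $T$ satisfy (a)--(c) of Theorem \ref{T:zero}. For every projection $e\in\A$ and $0<\eps<1$ there is a $T$-null projection $p\in\A$ such that $\|(1-p)e\|<5\eps$ and $(1-p)T(1-p)$ is indefinite.
\end{lem}

\begin{proof}
Assume $\|T\|\le1$. Let $a=\max\sigma(T)$ and $-b=\min\sigma(T)$. Put $\beta=\min(a,b)/2>0$ and $\delta=\eps^2\beta$. Pick $\alpha_1\le0\le\alpha_2$ in $\sigma_{ess}(T)$.

\emph{Step 1: a matrix model.} Call $\langle H\xi,\xi\rangle$ the value of a unit vector $\xi$. Take $n$ orthogonal planes, on each of which $H=\operatorname{diag}(a,-b)$. For $n$ large we can choose unit vectors $\xi_1,\dots,\xi_n$, one in each plane, so that $\xi_1,\xi_2$ have values $\beta,-\beta$ and all the others have value $-2(a-b)/(n-2)$. Let $\G$ be spanned by the first two planes and $\xi_3,\dots,\xi_n$. The compression of $H$ to $\G$ has trace zero, so $\G$ has an orthonormal basis of vectors of value zero.

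Add six more planes with $H=\operatorname{diag}(a,-b)$, and choose in the $j$th a unit vector $\zeta_j'$ of value $(-1)^{j+1}\beta$. These $n+6$ planes form $\h_0$. Let $\h_1$ consist of six planes with $H=\operatorname{diag}(\alpha_1,\alpha_2)$, and choose in the $j$th a unit vector $\zeta_j''$ of value zero. Then
\[
\zeta_j=\eps\zeta_j'+\sqrt{1-\eps^2}\,\zeta_j''
\]
has value $(-1)^{j+1}\delta$.

\emph{Step 2: embedding the model.} Take $s$ and $W$ from Lemma \ref{L:model} for a small $\theta$. The constants in $O(\theta)$ below depend only on the model.

For $i=1,2$, complete $\xi_i$ to an orthonormal basis $\xi_i,\xi_i'$ of its plane. Then $H\xi_i=\pm\beta\xi_i+c_i\xi_i'$ with $c_i\ne0$. Replace $W(\xi_i')$ by $c_i^{-1}(T\mp\beta)W(\xi_i)$. Then apply Gram--Schmidt over $s\A s$, along an orthonormal basis of $\h$ beginning with $\xi_1,\xi_2,\xi_1',\xi_2'$. This changes $W$ by $O(\theta)$ and fixes $W(\xi_1)$ and $W(\xi_2)$. Afterwards $TW(\xi_1)$ and $TW(\xi_2)$ lie in the right $s\A s$-module spanned by $W(\G)$.

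A subspace of $\h$ with orthonormal basis $(\omega_i)$ determines the projection $\sum W(\omega_i)W(\omega_i)^*$. Let $G,g_0,g_1,g_2,g_3$ correspond respectively to $\G$ and to the spans of
\[
\{\xi_1,\xi_2\},\quad\{\zeta_1,\zeta_2\},\quad\{\zeta_3,\zeta_4\},\quad\{\zeta_5,\zeta_6\}.
\]
The projections $G,g_1,g_2,g_3$ are orthogonal, and $g_0\le G$. The projection $g_0$ supports a $\beta$-pair over $s$, and $g_1,g_2,g_3$ support $\delta$-pairs over $s$, all with error $O(\theta)$. Moreover
\begin{equation}\label{e:model}
(1-G)Tg_0=0,\qquad\|g_1TG\|=O(\theta),\qquad\|(g_1+g_2)e\|\le\eps+O(\theta).
\end{equation}
Finally, $G$ has a partition into $\dim\G$ copies $q$ of $s$ with $\|qTq\|=O(\theta)$.

\emph{Step 3: making the trace vanish.} By Lemma \ref{L:balance}(ii), choose a projection $F\ge G+g_1+g_2+g_3$ in $\A$ with $\|(1-F)e\|<\eps$ and $|\wh{FTF}|<\theta\wh s$. For $M=F-G-g_1$ we have
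\[
|\wh{MTM}|\le O(\theta)\,\wh s<\frac\delta8\,\wh s
\]
if $\theta$ is small. By (F4) and Lemma \ref{L:solve} with $x=0$, there is $w\in g_2\A s$ with $w^*w=s$ and $\wh{w^*Tw}=\wh{MTM}$. Put $f=M-ww^*$. Then $\wh{fTf}=0$, and $fTf$ is indefinite because $f\ge g_3$. By \eqref{e:model}, $g_0Tf=0$.

\emph{Step 4: the two corrections.} By simplicity $[f]\le N[s]$ for some $N$. Proposition \ref{P:approx} gives partitions of $f$ with arbitrarily small compressions of $T$. So Lemma \ref{L:correct} applies to $f$ and $g_0$, however large $N$ is. It gives a unitary $U_0\in1+(f+g_0)\A(f+g_0)$ with $\|U_0-1\|<\theta$ such that $U_0fU_0^*$ is $T$-null.

The projection $G'=U_0GU_0^*$ is orthogonal to $g_1$. We still have $\|g_1TG'\|=O(\theta)$, and $G'$ has a partition with compressions $O(\theta)$. The numbers $\dim\G$, $\delta$, $\eps$ were fixed before $\theta$. Hence for $\theta$ small, Lemma \ref{L:correct} applies to $G'$ and $g_1$. It gives a unitary $U_1\in1+(G'+g_1)\A(G'+g_1)$ with $\|U_1-1\|<\eps$ such that $U_1G'U_1^*$ is $T$-null.

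The orthogonal sum $p=U_0fU_0^*+U_1G'U_1^*$ is $T$-null, and
\[
1-p=(1-F)+U_1g_1U_1^*+ww^* .
\]
By \eqref{e:model}, $\|(1-p)e\|\le4\eps+O(\theta)<5\eps$. The compression of $T$ to $U_1g_1U_1^*$ is indefinite, and hence so is its compression to $1-p$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:zero}}]
Suppose the $p_n$ exist. Then $p_nT_+p_n=p_nT_-p_n$ for all $n$, and summing traces gives (b). If one of $T_\pm$ vanished, so would the other, which proves (a). If (c) failed, one of $\pm T$ would dominate $c1-x$ for some $c>0$ and $x\in\A^+$. This is impossible, since $\|p_nxp_n\|\to0$ and infinitely many $p_n$ are nonzero.

Conversely, assume (a)--(c) and let $p$ be as in Lemma \ref{L:key}. As a multiplier of $(1-p)\A(1-p)$, the compression $(1-p)T(1-p)$ again satisfies (a)--(c). Here (b) follows from Lemma \ref{L:balance}(i), and the essential spectrum is unchanged. So the lemma can be iterated.

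Let $(e_k)$ be an increasing approximate unit of projections of $\A$. At step $k$, let $r$ be the complement of the projections already removed. Apply the lemma in $r\A r$ to a projection $e$ with $\|(r-e)e_k\|$ small, so that the new complement $r'$ has $\|r'e_k\|<1/k$. We obtain orthogonal $T$-null projections with strict sum $1$. Their blocks are the required $p_n$.
\end{proof}

\section{\bf Dilations of positive multipliers}

Fix a positive $A\in\Mul(\A)\setminus\A$. A \emph{dilation} of $A$ is a pair $Q,X\in\Mul(\A_s)$ with $Q$ a projection, $QX=X$ and $X^*X=A$. We associate to it
\[
\B=Q\A_sQ,\qquad B=XX^*\in\Mul(\B),\qquad T=B-Q,\qquad Z=Q-\chi_{(0,\infty)}(B).
\]
The algebra $\B$ is non-unital because $A\notin\A$. Away from zero, $A$ and $B$ have the same spectrum and the same essential spectrum. The polar decomposition of $X$ gives
\begin{equation}\label{e:dil}
\wh{T_+}=E,\qquad\wh{T_-}=D+\wh Z,\qquad\tau\big(Q\chi_{[0,\delta)}(B)\big)=\tau(Z)+\tau\big(\chi_{(0,\delta)}(A)\big).
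\end{equation}
The link between sums of projections and diagonals of dilations is taken from \cite[\S3]{KNZ1}. The additional difficulty here is that $X$ must be a multiplier, while $\kappa$ itself need not be lsc.

Until the end of Proposition \ref{P:dilate}, assume (i) of Theorem \ref{T:main}. Let $\C=\overline{A\A A}$, whose open support projection is $R=\chi_{(0,\infty)}(A)$. For a projection $r\in\C$, put
\[
A_r=(1-r)A(1-r),\qquad N^r_\delta(\tau)=\kappa(\tau)+\tau\big(\chi_{(0,\delta)}(A_r)\big).
\]
The support of $A_r$ is $R-r$. By the minimax principle, with $P$ ranging over projections of $\A^{**}$,
\begin{equation}\label{e:minimax}
\tau\big(\chi_{(0,\delta)}(A_r)\big)=\sup\{\tau(P):P\le R-r,\ \|PAP\|<\delta\}.
\end{equation}
If $l\in\C$ is a projection orthogonal to $r$, then $P-(P\wedge(1-l))\precsim l$. Hence
\begin{equation}\label{e:interlace}
N_\delta^{r+l}\le N_\delta^r\le N_\delta^{r+l}+\wh l .
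\end{equation}

\begin{lem}\label{L:lsc}
Each $N_\delta^r$ is affine, lsc and strictly positive.
\end{lem}

\begin{proof}
The projection $\chi_{(0,\delta)}(A_r)$ is an increasing limit of elements $Y=\phi(A_r)(R-r)$ of $\Mul(\C)$, where $\phi$ is continuous, $0\le\phi\le1$ and $\phi(0)=1$. So it suffices to prove the three properties for $\kappa+\wh Y$.

We have $Y-\phi(A)R\in\C$, and $\|\chi_{(0,t)}(A)y\|\to0$ as $t\to0$ for every $y\in\C$. Given $0<\eps<1$, it follows that for small $t$ the element $\Psi=(1-A/t)_+R$ satisfies
\[
(1-\eps)\Psi\le\Psi^{1/2}Y\Psi^{1/2}\le\Psi .
\]
The function $\kappa+\wh\Psi=t^{-1}\int_0^tN_u\,du$ is an increasing limit of lower Riemann sums, so it has the three properties. Hence so does
\[
J_\eps(\tau)=\kappa(\tau)+\tau(\Psi)+\tau\big((R-\Psi)^{1/2}Y(R-\Psi)^{1/2}\big).
\]
By the trace property, $(1-\eps)J_\eps\le\kappa+\wh Y\le J_\eps$. Thus $\kappa+\wh Y$ is both the supremum and the pointwise limit, as $\eps\to0$, of the functions $(1-\eps)J_\eps$.
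\end{proof}

\begin{lem}\label{L:fill}
Let $r\in\C$ and $c\in\A_s$ be projections, let $0<\delta'<\delta$, and suppose $\wh c<N_\delta^r$. There is a projection $l\in\C$ with
\[
l\le\chi_{(0,\delta)}(A_r),\qquad l\precsim c,\qquad\wh c-\wh l<N_{\delta'}^{r+l}.
\]
\end{lem}

\begin{proof}
Take projections $L_n\in\C$ increasing to $\chi_{(0,\delta)}(A_r)$. The functions $\wh L_n+N_{\delta'}^{r+L_n}$ are lsc, and they increase by \eqref{e:interlace}. They dominate $\wh L_n+\kappa$, which tends to $N_\delta^r$. By compactness, $\wh c<\wh L+N_{\delta'}^{r+L}$ for some $L=L_n$.

By (F3) and compactness there is $h'\in\Aff\T$ with $0<h'<N_{\delta'}^{r+L}$ and $\wh c<\wh L+h'$. Interpolation gives $h$ with $0,\wh c-h'\le h\le\wh c,\wh L$. By Lemma \ref{L:trace}(ii), choose $l\le L$ with $l\precsim c$ and $\wh l$ close to $h$. The lsc function $N_{\delta'}^{r+L}-h'$ is bounded away from zero. So a good enough approximation gives $\wh c-\wh l<N_{\delta'}^{r+L}\le N_{\delta'}^{r+l}$.
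\end{proof}

\begin{prop}\label{P:dilate}
There is a dilation of $A$ with $D+\wh Z=E$ such that $0$ lies in the spectrum of $B$ modulo $\B$.
\end{prop}

\begin{proof}
Let $(e_k)$ be an increasing approximate unit of projections of $\A$, and put $\delta_k=4^{-k}$. The continuous functions $E_k(\tau)=\tau(e_k(A-1)_+e_k)$ increase to $E$.

We construct increasing projections $r_k\in\C$ and $Q_k\in\A_s$, with the increments of $Q_k$ supported on disjoint finite sets of matrix coordinates. We also construct partial isometries $v_k$ with $v_k^*v_k=r_k$, $v_kv_k^*\le Q_k$ and $v_{k+1}r_k=v_k$. Write $c_k=Q_k-v_kv_k^*$ for the unoccupied part of $Q_k$. Starting from $r_0=Q_0=v_0=0$, we arrange that for $k\ge1$:
\begin{enumerate}
\item[(A)] $\|(1-r_k)A^{1/2}e_k\|\le3\cdot2^{-k}$;
\item[(B)] $\wh c_k<N^{r_k}_{\delta_k}$ and $E_k<D+\wh c_k+1/k$;
\item[(C)] some nonzero projection $z_k$ lies under both $c_k$ and $Q_k-Q_{k-1}$.
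\end{enumerate}
The first inequality of (B) also holds for $k=0$.

\emph{The inductive step.} Lemma \ref{L:fill} gives $l_k\le\chi_{(0,\delta_k)}(A_{r_k})$ and a partial isometry $w_k$ from $l_k$ into $c_k$ such that
\[
\wh{c'}<N^{r'}_{\delta_{k+1}},\qquad\text{where } r'=r_k+l_k,\quad c'=c_k-w_kw_k^* .
\]
Put $y=(1-r')A^{1/2}e_{k+1}$, so that $yy^*\le A_{r'}$. Let $0\le\phi\le1$ be continuous, equal to $0$ on $[0,\delta_{k+1}]$ and to $1$ on $[4\delta_{k+1},\infty)$. Then $\|(1-\phi(A_{r'}))y\|\le2^{-k}$. Choose a projection $f\in\C$ under $\chi_{(\delta_{k+1},\infty)}(A_{r'})$ with $\|(1-f)\phi(A_{r'})y\|<2^{-k-1}$. Then $r_{k+1}=r'+f$ satisfies (A). Removing $f$ does not change the spectral projection of $(0,\delta_{k+1})$, so
\[
N:=N^{r_{k+1}}_{\delta_{k+1}}=N^{r'}_{\delta_{k+1}}>\wh{c'} .
\]
The function $D$ is lsc, and $D+N\ge D+\kappa=E$. By (F3) and compactness there is a strictly positive $h\in\Aff\T$ with
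\[
\wh{c'}+h<N,\qquad E_{k+1}<D+\wh{c'}+h+\frac1{k+1}.
\]
By Lemma \ref{L:trace}(i), these inequalities persist with $h$ replaced by $\wh z_{k+1}$, for a suitable nonzero projection $z_{k+1}\in\A_s$. Place $z_{k+1}$ and a copy $uu^*$ of $f=u^*u$ orthogonally in new matrix coordinates. Set
\[
Q_{k+1}=Q_k+uu^*+z_{k+1},\qquad v_{k+1}=v_k+w_k+u .
\]
Then $c_{k+1}=c'+z_{k+1}$, so (B) and (C) hold.

\emph{Convergence.} The $Q_k$ converge strictly to a projection $Q$. Put $X_k=v_kA^{1/2}$. For $j>k$, (A) gives $\|(X_j-X_k)e_k\|\le3\cdot2^{-k}$. For $j\ge k$ we have
\[
\|Q_k(X_{j+1}-X_j)\|=\|Q_kw_jA^{1/2}\|\le\|l_jAl_j\|^{1/2}\le2^{-j}.
\]
Hence the bounded sequence $X_k=QX_k$ converges strictly to some $X$. By (A), $X^*X=\lim A^{1/2}r_kA^{1/2}=A$. Since $z_kX_k=0$, we have $\|z_kX\|\le2^{1-k}$. The $z_k$ are nonzero and tend to zero strictly, so $B$ is not invertible modulo $\B$.

\emph{The trace of the kernel.} In the bidual, $r_k\uparrow R$ by (A). So the $v_k$ converge strongly to a partial isometry $v$, and $X=vA^{1/2}$ is the polar decomposition of $X$. Thus $c_k\to Q-vv^*=Z$ strongly. Also
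\[
c_k=c_kZc_k+\sum_{j\ge k}c_kw_jw_j^*c_k .
\]
Consequently
\begin{equation}\label{e:kernel}
\wh Z\le\liminf_k\wh c_k,\qquad\wh c_k\le\wh Z+\sum_{j\ge k}\wh l_j .
\end{equation}
Fix $\tau$. If $D(\tau)=\infty$, then $E(\tau)=\infty$ and there is nothing to prove. Otherwise $\tau(\chi_{(0,\delta)}(A))\to0$ as $\delta\to0$. By (B) and \eqref{e:interlace}, $\wh c_k\le N_{\delta_k}$, so $\tau(Z)\le\kappa(\tau)$. This gives $D(\tau)+\tau(Z)\le E(\tau)$.

For the reverse inequality, note that the projection $P_k=\sum_{j\ge k}l_j$ has $\|P_kAP_k\|\le\sum_{j\ge k}\delta_j$. Hence $\tau(P_k)\to0$ by \eqref{e:minimax}. Now (B) and \eqref{e:kernel} give $E(\tau)\le D(\tau)+\tau(Z)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:main}}]
Suppose $A=\sum p_n$ strictly. The series $Q=\sum p_n\otimes e_{nn}$ and $X=\sum p_n\otimes e_{n1}$ converge strictly and define a dilation of $A$. The compression of $T=B-Q$ to each $p_n\otimes e_{nn}$ vanishes, and $T\ne0$ because $A$ is not a projection. Theorem \ref{T:zero} and \eqref{e:dil} give $\|A\|>1$, $\|A\|_{ess}\ge1$, $E=D+\wh Z$ and $\min\sigma_{ess}(B)\le1$.

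If $B$ is not invertible in $\Mul(\B)$, the open projections $Q\chi_{[0,\delta)}(B)$ are all nonzero. Then (i) holds with $\kappa=\wh Z$. If $B$ is invertible, then $Z=0$ and (ii) holds.

Conversely, let $\|A\|>1$ and $\|A\|_{ess}\ge1$. If (i) holds, take the dilation from Proposition \ref{P:dilate}. If (ii) holds but (i) does not, then $\T\ne\emptyset$. In that case take $X=A^{1/2}$ and $Q=\chi_{(0,\infty)}(A)\in\Mul(\A)$, and note that $T_-\ne0$ because $D=E>0$.

In both cases $T$ satisfies (a)--(c) of Theorem \ref{T:zero} in $\Mul(\B)$. So $Q=\sum q_n$ strictly, where the $q_n\in\B$ are projections with $q_nXX^*q_n=q_n$. Each $X^*q_nX$ is then a projection of $\A$, and $\sum X^*q_nX=A$ strictly.
\end{proof}

\begin{cor}\label{C:finite}
Let $A\in\Mul(\A)^+$ satisfy $\|A\|>1$ and $\|A\|_{ess}\ge1$.
\begin{enumerate}
\item[(i)] If $E\equiv\infty$, then $A$ is a strict sum of projections.
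\item[(ii)] Suppose $\T$ has finitely many extreme points. Then $A$ is a strict sum of projections if and only if $D\le E$ and one of the following holds:
\begin{itemize}
\item $0$ is an accumulation point of $\sigma(A)$;
\item $D(\tau)<E(\tau)$ whenever $E(\tau)<\infty$;
\item $D=E$ and $\sigma_{ess}(A)$ meets $(0,1]$.
\end{itemize}
\end{enumerate}
\end{cor}

\begin{proof}
For (i) take $\kappa\equiv\infty$. In (ii), necessity follows from Theorem \ref{T:main}, because $\kappa=N_\delta$ for small $\delta$ when $0$ is not an accumulation point of $\sigma(A)$.

For sufficiency, define $\kappa$ at the extreme points as $E-D$ where $E$ is finite and as $\infty$ elsewhere, and extend it affinely. Nonnegative affine functions on a finite-dimensional simplex are lsc. So either of the first two alternatives gives condition (i) of the theorem. If the first alternative fails, the third gives condition (ii).
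\end{proof}

\begin{rem}
Both the semicontinuity in (i) and the essential spectrum in (ii) of Theorem \ref{T:main} are needed. Let $\A$ be a stable simple non-elementary AF algebra. By Lemma \ref{L:trace}(i), every strictly positive lsc affine function on $\T$ is a sum of traces of infinitely many nonzero projections. Hence it is the trace of a projection in $\Mul(\A)\setminus\A$. Consider $A=\frac32P+\frac12P'$, where $P,P'$ are orthogonal multiplier projections and $P\notin\A$.

First let the extreme boundary of $\T$ be $\mathbb N\cup\{\infty\}$. Let $\wh P=3$, and let $\wh{P'}$ equal $2$ on $\mathbb N$ and $1$ at $\infty$. Then $\|A\|_{ess}>1$ and $E\ge D+\frac12$. But $E-D$ is not lsc, so $A$ is not a strict sum of projections.

Next let $\T=\{\tau\}$ and $\tau(P)=\tau(P')=1$. Then $A$ is a strict sum of projections if $P'\notin\A$, and is not one if $P'\in\A$. The two operators have the same norm, essential norm and spectral distribution.
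\end{rem}

\begin{rem}
The necessity parts of Theorems \ref{T:main} and \ref{T:zero} do not use the assumption on quasitraces. Quasitraces that are not traces do exist \cite{OA}, and we have not been able to decide whether the sufficiency parts hold without \eqref{e:H}.
\end{rem}

\end{document}
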